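\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}

\begin{document}

\title[Finiteness of elliptic Bethe vacua]
{Finiteness of elliptic Bethe vacua for non-simply-laced root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Bethe ansatz equations for the superconformal index of
$\mathcal N=4$ super Yang--Mills theory. We prove that for the gauge algebras
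$B_N$, $C_N$, $F_4$, $G_2$, every modular parameter and generic chemical
potentials, these equations have finitely many solutions off the root walls.
This was conjectured by Eghrari, Fazzi and Krawczyk. For $D_N$ we prove that
a continuous family has dimension at most $\sqrt N$. For the classical series
we show that the Baxter $Q$-function of a solution degenerates to a
Schr\"odinger potential with trivial monodromy away from the half-periods,
even when Bethe roots collide. In types $B$ and $C$ a continuous family would
then force an irrational local exponent to be rational. The exceptional cases
are reduced to critical points of master functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary of results}
C.~Closset, H.~Kim, B.~Willett \cite{CKW} and F.~Benini, P.~Milan \cite{BM1}
expressed the superconformal index of a four-dimensional gauge theory as a sum
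over the solutions of elliptic Bethe ansatz equations. For $\mathcal N=4$
super Yang--Mills theory this formula led to a microscopic derivation of the
entropy of supersymmetric black holes \cite{BM2}. The formula presupposes that
the solutions are isolated. For $\mathfrak{su}(N)$ this fails already at
$N=3$: continuous families were predicted by A.~Arabi Ardehali, J.~Hong,
J.~T.~Liu \cite{AHL}, and were shown to contribute to the index in
\cite{BR}, \cite{LHLP}.

Outside type $A$ the equations were solved only recently, and only in small
rank. M.~Fazzi and K.~Krawczyk \cite{FK1} found all solutions for $B_2=C_2$.
A.~Eghrari, M.~Fazzi and K.~Krawczyk \cite{EFK} computed the solution sets for
$B_3$, $C_3$, $B_4$, $C_4$, $G_2$, $D_4$, $D_5$ by numerical homotopy
continuation. Among these, only $D_4$ and $D_5$ have continuous families.
Relying also on Newton searches for $F_4$ and for $B_N$, $C_N$ with $N\le 8$,
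they conjectured that \emph{continuous families never occur for a
non-simply-laced gauge algebra}.

We prove this conjecture for all non-simply-laced root systems
(Theorem~\ref{main}). The same method bounds the dimension of the families in
type $D$ (Theorem~\ref{typeD}). The main tool for the classical series is
Theorem~\ref{mono}, which describes the limits of solutions when the chemical
potentials tend to zero.

\subsection{Elliptic Bethe equations}
Fix $\tau$ in the upper half-plane and let $E=\C/(\Z+\tau\Z)$, with
Weierstrass functions $\sigma,\zeta,\wp$. The chemical potentials vary in
$$
T=\{\Delta\in\overline T:\ \Delta_1,\Delta_2,\Delta_3\ne0\},\qquad
\overline T=\{\Delta\in E^3:\ \Delta_1+\Delta_2+\Delta_3=0\}.
$$
For $\Delta\in T$ we choose representatives in $\C$ with zero sum and put
\begin{equation}\label{S}
S(x)=\prod_{a=1}^3\frac{\sigma(x+\Delta_a)}{\sigma(x-\Delta_a)}.
\end{equation}
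This is an elliptic function with $S(0)=-1$ and $S(-x)=S(x)^{-1}$. It does not
depend on the representatives, and it is unchanged if $\sigma$ is replaced by
the odd Jacobi theta function.

Let $R\subset\fh^*$ be a reduced irreducible root system and $L\subset\fh$ its
coroot lattice. The abelian variety $A=\Hom(\Z R,E)$ has tangent space $\fh$,
and every root defines a homomorphism $\alpha:A\to E$.

\begin{Definition}
A point $u\in A$ is a {\rm Bethe vacuum} if
\begin{equation}\label{reg}
\alpha(u)\notin\{0,\pm\Delta_1,\pm\Delta_2,\pm\Delta_3\}
\quad\text{for all }\alpha\in R
\end{equation}
and
\begin{equation}\label{bae}
\prod_{\alpha\in R_+}S(\alpha(u))^{\alpha(\lambda)}=1
\quad\text{for all }\lambda\in L.
\end{equation}
The set of Bethe vacua is denoted by $\cM_\Delta$.
\end{Definition}

The products (\ref{bae}) do not depend on the choice of positive roots. Up to
inversion they are the Bethe operators of $\mathcal N=4$ theory, see
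\cite[(2.6)]{EFK} and \cite[(2.19)]{DGZ}. Condition (\ref{reg}) removes the
zeros and poles of the factors, and the walls $\alpha(u)=0$, on which the
integrand of the index vanishes. Points off the walls that are fixed by an
element of the Weyl group are kept. For any global form of the gauge group one
imposes (\ref{bae}) for a lattice containing $L$, on a finite cover of $A$.
Therefore the following two theorems apply to all global forms.

We fix a point $\omega\in E$ of order two.

\begin{Theorem}\label{main}
Let $R$ be one of $B_N$, $C_N$ $(N\ge2)$, $F_4$, $G_2$, and let $\tau$ be
arbitrary. There is a proper Zariski closed subset $\Sigma\subset\overline T$
such that $\cM_\Delta$ is finite for all $\Delta\in T\setminus\Sigma$. One can
choose $\Sigma$ so that it misses $(0,0,0)$ for $B_N$, $C_N$ and misses
$(\omega,\omega,0)$ for $F_4$, $G_2$.
\end{Theorem}

Some values of $\Delta$ must be excluded. If $\Delta_1,\Delta_2,\Delta_3$ are
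the three points of order two, then $S\equiv-1$ and (\ref{bae}) holds
identically. The theorem makes no assertion about the multiplicities of the
vacua or about solutions on the walls.

\begin{Theorem}\label{typeD}
Let $R=D_N$, $N\ge3$, and let $\tau$ be arbitrary. Then
$\dim\cM_\Delta\le\sqrt N$ for all $\Delta\in T$ in a Zariski neighborhood of
$(0,0,0)$.
\end{Theorem}

The families found numerically in \cite{EFK} for $D_3$ and $D_4$ have
dimensions $1$ and $2$, the largest that this bound allows.

\subsection{Baxter $Q$-function and trivial monodromy}\label{intQ}
For the classical series we replace $A$ by its finite cover $E^N$ with the
standard coordinates $u_1,\dots,u_N$. The equations (\ref{bae}) become
\begin{equation}\label{clas}
S_0(u_i)\prod_{j\ne i}S(u_i-u_j)S(u_i+u_j)=\kappa,\qquad i=1,\dots,N,
\end{equation}
where $S_0(x)$ equals $S(x)$, $S(2x)^2$, $1$ for $B_N$, $C_N$, $D_N$
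respectively. For $C_N$ we have $L=\Z^N$ and $\kappa=1$. For $B_N$ and $D_N$
the lattice $L$ consists of the integer vectors with even sum, so
$\kappa=\pm1$ is a sign independent of $i$.

Following R.~Baxter \cite{Bax}, we encode a solution by the function $Q(z)$
which vanishes at the Bethe roots $\pm u_j$. Its second logarithmic derivative
leads to the potentials
\begin{equation}\label{pot}
U_y(z)=U^0(z)+2\sum_{j=1}^N\big(\wp(z-y_j)+\wp(z+y_j)\big),\qquad y\in E^N,
\end{equation}
where $U^0$ is given in the table of Section~\ref{tab}. Put $r=1$ for
$\kappa=1$ and $r=2$ for $\kappa=-1$.

\begin{Theorem}\label{mono}
Let $(\Delta(h),u(h))$ be a holomorphic arc in $\overline T\times E^N$ with
$\Delta(0)=0$ and $u(0)=y$. Assume that for $h\ne0$ we have $\Delta(h)\in T$
and that $u(h)$ is a Bethe vacuum with the sign $\kappa$. Then all solutions of
\begin{equation}\label{schr}
r\,\psi''=U_y\,\psi
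\end{equation}
are meromorphic near every point $x\in E$ with $2x\neq0$.
\end{Theorem}

Fazzi and Krawczyk \cite{FK2} showed that for $\Delta\to0$ a Bethe vacuum tends
either to an extremum or to a pole of the elliptic Calogero--Moser potential.
For extrema, Theorem~\ref{mono} is the familiar relation between equilibria
and trivial monodromy \cite{AMM}, \cite{DG}. We need the statement at the
poles, where any number of Bethe roots may collide.

The proof uses a three-term linear problem whose compatibility conditions are
the Bethe equations. In the scalar case this mechanism is known from the work
of I.~Krichever, O.~Lipan, P.~Wiegmann, A.~Zabrodin \cite{KLWZ} and from
Krichever's proof of the trisecant conjecture \cite{Kr}. We add an index
computation, which survives the collisions, and a version with anticommuting
matrix coefficients, which treats $\kappa=-1$.

\subsection{Exceptional root systems and master functions}
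For $F_4$ and $G_2$ we let $\Delta\to(\omega,\omega,0)$. The limits of Bethe
vacua are then critical points of the master function
$$
\prod_{\alpha\in R_+}\big(\wp(\alpha(u))-\wp(\omega)\big)
$$
or of its restrictions to the strata of its divisor. A complete curve of
critical points has to meet this divisor, and at an intersection point certain
sums of exponents have to vanish. This is the resonance condition known for
hyperplane arrangements, see \cite{Va}, \cite{CDFV}. On each relevant stratum
we find a point where the condition is violated.

\subsection{Table of exponents}\label{tab}
Let $m=m(y)$ be the number of indices $j$ with $y_j=0$. The exponents of
(\ref{schr}) at $z=0$ are $\frac12\pm g(m)$, where $g(m)\ge0$ is as follows:
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|c|c|}
\hline
R&\kappa&r&U^0(z)&g(m)^2\\ \hline
B_N&1&1&2\wp(z)-\wp(2z)&2+4m\\
B_N&-1&2&2\wp(z)-\wp(2z)&9/8+2m\\ \hline
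C_N&1&1&\wp(2z)&1/2+4m\\ \hline
D_N&1&1&-\wp(2z)&4m\\
D_N&-1&2&-\wp(2z)&1/8+2m\\ \hline
\end{array}
$$
We will see that a continuous family requires a rational value of $g(m)$. The
only row where this can happen is $D_N$ with $\kappa=1$.

\section{Limits of Bethe vacua}

\subsection{The variety of solutions}
For $\Delta\in T$ the divisor $(\Delta_1)+(\Delta_2)+(\Delta_3)$ is cut out on
the Weierstrass cubic by a line $\wp'=a\wp+b$, where $a,b$ are regular
functions on $T$. Comparing divisors and values at $x=0$, we obtain
$$
S(x)=\frac{a\wp(x)+b+\wp'(x)}{a\wp(x)+b-\wp'(x)}.
$$
Algebraic forms of the Bethe equations of this kind appear in \cite{DGZ},
\cite{EFK}. It follows that
$$
\cM=\{(\Delta,u):\ \Delta\in T,\ u\in\cM_\Delta\}
$$
is a locally closed algebraic subset of the projective variety
$\overline T\times A$. Let $\overline\cM$ be its closure.

\subsection{The limit set}
\begin{Definition}
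The {\rm limit set} $\cM^*\subset A$ at a point $\Delta^*\in\overline T$ is the
fiber of $\overline\cM$ over $\Delta^*$.
\end{Definition}

The limit set is closed and invariant under the Weyl group.

\begin{Proposition}\label{limit}
{\rm i)} For every $y\in\cM^*$ there is a holomorphic arc $(\Delta(h),u(h))$
which passes through $(\Delta^*,y)$ at $h=0$ and lies in $\cM$ for $h\ne0$.

{\rm ii)} The inequality $\dim\cM_\Delta\le\dim\cM^*$ holds for all
$\Delta\in T$ in a Zariski neighborhood of $\Delta^*$.
\end{Proposition}

\begin{proof}
Since $\cM$ is open and dense in $\overline\cM$, part i) is the curve selection
lemma. The map $\overline\cM\to\overline T$ is proper, so the dimension of its
fibers is upper semicontinuous on $\overline T$. This gives ii).
\end{proof}

It therefore suffices to bound the dimension of one limit set for each root
system.

\section{Baxter $Q$-function and trivial monodromy}

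\subsection{Local statement}
Let $\cO=\C[[h,z]]$ and $K=\C((h))$. Let
$\Delta_1,\Delta_2,\Delta_3\in h\C[[h]]$ be nonzero series with zero sum. Let
$z_1,\dots,z_n\in h\C[[h]]$, $n\ge1$, satisfy
\begin{equation}\label{locreg}
z_i-z_j\notin\{0,\pm\Delta_1,\pm\Delta_2,\pm\Delta_3\}\qquad(i\ne j).
\end{equation}
Let $J\in\cO$ be a unit, and let $Q\in\cO$ be the product of a unit and
$\prod_j(z-z_j)$. Their reductions modulo $h$ are denoted by $J_0$ and $Q_0$.

\begin{Proposition}\label{local}
Let $\kappa=\pm1$ and assume that
\begin{equation}\label{locbae}
\prod_{a=1}^3\frac{Q(z_j+\Delta_a)\,J(z_j-\Delta_a/2)}
{Q(z_j-\Delta_a)\,J(z_j+\Delta_a/2)}=-\kappa,\qquad j=1,\dots,n.
\end{equation}
Put $r=1$ for $\kappa=1$, $r=2$ for $\kappa=-1$, and
\begin{equation}\label{U}
U=-2(\log Q_0)''+\tfrac14(\log J_0)''=\frac{2n}{z^2}+O(1).
\end{equation}
Then the equation $r\psi''=U\psi$ has two linearly independent solutions in
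$\C((z))$.
\end{Proposition}

We prove this in the next three subsections. We construct a difference
operator whose cokernel is large because of (\ref{locbae}). Its reduction
modulo $h$ is a differential operator of known index, which must then have a
large kernel.

\subsection{The three-term operator}
Define $\eps_a\in h\C[[h]]$ by
$$
\eps_1+\eps_2+\eps_3=0,\qquad \Delta_1=\eps_2-\eps_3,\quad
\Delta_2=\eps_3-\eps_1,\quad\Delta_3=\eps_1-\eps_2.
$$
These series are distinct. Put $p(s)=\prod_a(s-\eps_a)$ and
$c_a=1/p'(\eps_a)\in K$. The sum $\sum_ac_a\eps_a^k$ is the complete symmetric
polynomial of degree $k-2$ in the $\eps_a$. For $k=0,1,2,3,4$ it equals
$0,0,1,0,\gamma$ respectively, where $\gamma\in h\C[[h]]$.

We introduce $r\times r$ matrices $N_0,N_1,N_2$ over $\C[[h]]$. For $r=1$ they
are $N_0=N_1=0$, $N_2=1$. For $r=2$ they are
$$
N_0=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
N_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
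N_2=\begin{pmatrix}0&\gamma/2\\2&0\end{pmatrix}.
$$
The Vandermonde matrix of the $\eps_a$ is invertible over $K$. Hence there are
unique matrices $M_1,M_2,M_3$ over $K$ with $\sum_a\eps_a^kM_a=N_k$ for
$k=0,1,2$.

\begin{Lemma}\label{cliff}
The matrices $M_a$ are invertible, and $M_aM_b=\kappa M_bM_a$ for $a\ne b$.
\end{Lemma}

\begin{proof}
For $r=1$ we have $M_a=c_a$. For $r=2$, multiplying the matrices gives
$$
N_kN_l+N_lN_k=2\sum_ac_a\eps_a^{k+l},\qquad 0\le k,l\le2.
$$
Inverting the Vandermonde matrix in both indices, we get
$M_aM_b+M_bM_a=2c_a\delta_{ab}$.
\end{proof}

For $\Psi\in\cO^r$ consider the series
\begin{equation}\label{F}
F(s,z)=J(z+s/2)\,Q(z-s)\,\Psi(z+s)\in\cO[[s]]^r.
\end{equation}
Let $F_0+F_1s+F_2s^2$, with $F_k\in\cO^r$, be its remainder under Weierstrass
division by $p(s)$. We define
\begin{equation}\label{D}
\cD\Psi=\sum_{a=1}^3M_aF(\eps_a,z)=N_0F_0+N_1F_1+N_2F_2.
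\end{equation}
The second expression shows that $\cD$ is a $\C[[h]]$-linear endomorphism of
$\cO^r$. Its reduction modulo $h$ is an endomorphism $\cD_0$ of $\C[[z]]^r$.

\subsection{Bethe equations and the cokernel}

\begin{Lemma}\label{cok}
We have $\dim\coker\cD_0\ge rn$.
\end{Lemma}

\begin{proof}
Fix $j$. Since $Q(z_j)=0$, we have $F(\eps_b,z_j+\eps_b)=0$. If
$\{a,b,c\}=\{1,2,3\}$, then
$$
F(\eps_a,z_j+\eps_b)=\mu_{ba}\Psi(z_j-\eps_c),\qquad
\mu_{ba}=J\Big(z_j+\frac{\eps_b-\eps_c}2\Big)Q(z_j+\eps_b-\eps_a).
$$
For a cyclic permutation $(a,b,c)$ of $(1,2,3)$ this means
$$
\mu_{ab}=J(z_j-\Delta_b/2)\,Q(z_j+\Delta_c),\qquad
\mu_{ba}=J(z_j+\Delta_a/2)\,Q(z_j-\Delta_c).
$$
These series are nonzero by (\ref{locreg}) and the condition $\Delta_c\neq0$.
Equation (\ref{locbae}) reads
$\mu_{12}\mu_{23}\mu_{31}=-\kappa\,\mu_{21}\mu_{32}\mu_{13}$. Hence there are
$t_{j1},t_{j2},t_{j3}\in K^\times$ with
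$$
t_{ja}\mu_{ab}+\kappa\,t_{jb}\mu_{ba}=0\qquad
\text{for }(a,b)=(1,2),(2,3),(3,1).
$$
Define a $\C[[h]]$-linear map $\ell_j:\cO^r\to K^r$ by
$$
\ell_j(X)=\sum_{b=1}^3t_{jb}M_b\,X(z_j+\eps_b).
$$
By Lemma~\ref{cliff}, summing over the cyclic permutations $(a,b,c)$,
$$
\ell_j(\cD\Psi)=\sum_{(a,b,c)}\big(t_{ja}\mu_{ab}+\kappa\,t_{jb}\mu_{ba}\big)
M_aM_b\,\Psi(z_j-\eps_c)=0.
$$

Let $\Gamma\subset K^{rn}$ be the image of $(\ell_1,\dots,\ell_n)$. The $3n$
points $z_j+\eps_b$ are distinct by (\ref{locreg}), and the matrices
$t_{jb}M_b$ are invertible. By Lagrange interpolation $\Gamma$ spans $K^{rn}$
over $K$. Also $\Gamma\subset h^{-d}\C[[h]]^{rn}$ for some $d$, so $\Gamma$ is
a free $\C[[h]]$-module of rank $rn$. We have shown that $\coker\cD$ surjects
onto $\Gamma$. Therefore $\coker\cD_0=\coker\cD/h\coker\cD$ surjects onto
$\Gamma/h\Gamma\cong\C^{rn}$.
\end{proof}

\subsection{Reduction modulo $h$ and the index}
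Modulo $h$ we have $p(s)=s^3$, so $F_0,F_1,F_2$ become the Taylor coefficients
of (\ref{F}) in $s$. Choose a square root of the unit $J_0$ and substitute
$\Psi=Q_0J_0^{-1/2}\psi$. Expanding the logarithm in $s$, we find
$$
J_0(z+s/2)\,Q_0(z-s)\,Q_0(z+s)\,J_0(z+s)^{-1/2}
=J_0^{1/2}Q_0^2\,\Big(1-\frac{s^2}2U+O(s^3)\Big).
$$
Hence
$$
(F_0,F_1,F_2)=J_0^{1/2}Q_0^2\cdot\big(\psi,\ \psi',\ \tfrac12(\psi''-U\psi)\big).
$$
Write $I_k=z^k\C[[z]]$. We conclude that $\cD_0$ is identified with the
operator $\cL:I_{-n}^{\oplus r}\to I_{-2n}^{\oplus r}$ given by
\begin{equation}\label{L}
\cL\psi=\tfrac12(\psi''-U\psi)\quad(r=1),\qquad
\cL\begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix}=
\begin{pmatrix}\psi_1'+\psi_2\\ \psi_1''-U\psi_1-\psi_2'\end{pmatrix}
\quad(r=2).
\end{equation}

\begin{Lemma}\label{index}
The kernel and the cokernel of $\cL$ are finite-dimensional, and
$\dim\ker\cL-\dim\coker\cL=2-rn$.
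\end{Lemma}

\begin{proof}
Let $r=1$. The operator $\cL$ sends $z^k$ to $\frac12(k(k-1)-2n)z^{k-2}$ plus
higher terms. So for large $k$ it maps $I_k$ bijectively onto $I_{k-2}$. Its
kernel and cokernel are then those of the induced map
$I_{-n}/I_k\to I_{-2n}/I_{k-2}$, which has index $(k+n)-(k-2+2n)=2-n$.

Let $r=2$. The operator $\cL$ maps $I_k\oplus I_{k-1}$ to
$I_{k-1}\oplus I_{k-2}$ and acts on the leading coefficients by
$$
\begin{pmatrix}k&1\\ k(k-1)-2n&1-k\end{pmatrix}.
$$
The determinant equals $2n-2k(k-1)$, so this map is bijective for large $k$.
The induced map of the quotients has index $(2k-1+2n)-(2k-3+4n)=2-2n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Lemmas~\ref{cok} and \ref{index} give $\dim\ker\cL\ge2$. For $r=1$ this is the
claim. For $r=2$ an element of the kernel satisfies $\psi_2=-\psi_1'$ and
$2\psi_1''=U\psi_1$, and in particular it is determined by $\psi_1$.
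\end{proof}

\subsection{Proof of Theorem \ref{mono}}
Lift the arc to $\C^3\times\C^N$ so that $\Delta(0)=0$, and put
$$
Q(z)=\sigma(z)^{\nu}\prod_{j=1}^N\sigma(z-u_j)\,\sigma(z+u_j),\qquad
J(z)=\sigma(2z)^{\eta},
$$
where $(\nu,\eta)=(1,1)$, $(0,-1)$, $(0,1)$ for $B_N$, $C_N$, $D_N$. Then
\begin{equation}\label{ratio}
\prod_{a=1}^3\frac{Q(z+\Delta_a)J(z-\Delta_a/2)}{Q(z-\Delta_a)J(z+\Delta_a/2)}
=S(z)^\nu S(2z)^{-\eta}\prod_{j=1}^NS(z-u_j)S(z+u_j).
\end{equation}
At $z=u_i$ the factor with $j=i$ equals $-S(2u_i)$. Since
$S_0(x)=S(x)^\nu S(2x)^{1-\eta}$, the Bethe equations (\ref{clas}) say that
(\ref{ratio}) takes the value $-\kappa$ at $u_i$. The right side is elliptic
and is inverted by $z\mapsto-z$. So it takes the same value at all lattice
translates of $\pm u_i$.

Let $2x\ne0$ in $E$. If $x$ is not among the points $\pm y_j$, then $U_y$ is
regular at $x$ and there is nothing to prove. Otherwise we expand $Q$ and $J$
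at a representative of $x$. The series $J$ is a unit. The zeros of $Q$ which
tend to $x$ are translates of points $\pm u_i(h)$ with pairwise different
indices $i$, because $x\ne-x$. Their differences are therefore values of
roots, and (\ref{locreg}) follows from (\ref{reg}).

Thus Proposition~\ref{local} applies. Since $(\log\sigma)''=-\wp$, the
potential (\ref{U}) is $U_y$. Formal Laurent solutions at a regular singular
point converge, and the theorem follows. \qed

\section{Classical root systems}

\subsection{Monodromy around the origin}
In this section $\Delta^*=(0,0,0)$, and we work on $E^N$. The variety $\cM$ is
a disjoint union of open and closed subsets indexed by $\kappa$. Accordingly
$\cM^*$ is the union of their limit sets $\cM^*_\kappa$, and
Proposition~\ref{limit} applies to each of them. By Theorem~\ref{mono}, for
every $y\in\cM^*_\kappa$ the equation (\ref{schr}) has trivial monodromy at all
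$x$ with $2x\ne0$.

At the origin $U_y=(b+4m(y))z^{-2}+O(1)$, where $b=\frac74,\frac14,-\frac14$
for $B_N$, $C_N$, $D_N$. The exponents are $\frac12\pm g(m)$ with
$g(m)^2=\frac14+(b+4m)/r$, which gives the table of Section~\ref{tab}. The
local monodromy at the origin has trace $-2\cos2\pi g(m)$.

For an irreducible closed subvariety $Y\subset E^N$ let $m(Y)$ be the number of
coordinates which vanish identically on $Y$. Then $m(y)=m(Y)$ on a dense open
subset of $Y$.

\begin{Proposition}\label{rat}
Let $Y\subset\cM^*_\kappa$ be an irreducible closed subvariety and let
$y^0\in Y$ satisfy $m(y^0)>m(Y)$. Then $g=g(m(Y))$ and $g^0=g(m(y^0))$ are
rational.
\end{Proposition}

\begin{proof}
Choose $\rho>0$ such that the punctured disc $0<|z|\le\rho$ contains no pole of
$U_{y^0}$ and no point with $2z\in\Z+\tau\Z$. For $y$ near $y^0$ let $t(y)$ be
the trace of the monodromy of (\ref{schr}) along $|z|=\rho$. This is a
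continuous function of $y$, and $t(y^0)=-2\cos2\pi g^0$.

Let $y\in Y$ be close to $y^0$, with $m(y)=m(Y)$. All singular points in the
disc other than the origin have trivial monodromy. Hence $t(y)=-2\cos2\pi g$.
Such points $y$ accumulate at $y^0$, so $\cos2\pi g=\cos2\pi g^0$.

It follows that one of the numbers $g^0+g$, $g^0-g$ is an integer. Their
product $4(m(y^0)-m(Y))/r$ is rational and nonzero. Therefore both numbers are
rational, and so are $g$ and $g^0$.
\end{proof}

\begin{Corollary}\label{chain}
If $\dim\cM^*_\kappa=l\ge1$, then there are integers
$0\le m_0<m_1<\dots<m_l\le N$ such that all $g(m_i)$ are rational.
\end{Corollary}

\begin{proof}
Let $Y_0$ be an irreducible component of dimension $l$. Suppose that a closed
irreducible $Y_i$ of dimension $l-i>0$ has been chosen. Some coordinate $y_j$
is nonconstant on $Y_i$. Since $Y_i$ is projective, $y_j:Y_i\to E$ is
surjective. Let $Y_{i+1}$ be an irreducible component of the fiber over $0$.
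It has dimension $l-i-1$, and $m(Y_{i+1})>m(Y_i)$. Put $m_i=m(Y_i)$ and apply
Proposition~\ref{rat} to $Y_i$ and a general point of $Y_{i+1}$.
\end{proof}

\subsection{Types $B$, $C$ and $D$}

\begin{proof}[Proof of Theorem \ref{main} for $B_N$ and $C_N$]
The numbers $2+4m$, $9/8+2m$, $1/2+4m$ have $2$-adic valuations $1$, $-3$,
$-1$. None of them is the square of a rational number. By
Corollary~\ref{chain} the limit set is finite. It remains to apply
Proposition~\ref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typeD}]
For $\kappa=-1$ the number $1/8+2m$ has $2$-adic valuation $-3$, so
$\cM^*_{-1}$ is finite. For $\kappa=1$ we have $g(m)=2\sqrt m$, so the integers
$m_0<\dots<m_l$ of Corollary~\ref{chain} are perfect squares. Hence
$l^2\le m_l\le N$. We conclude by Proposition~\ref{limit}.
\end{proof}

\section{The half-period limit and master functions}

\subsection{Limit of the Bethe equations}
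From now on $\Delta^*=(\omega,\omega,0)$. Put
$$
H=\{0,\omega\}\subset E,\qquad f(x)=\wp(x)-\wp(\omega).
$$
The function $f$ is even and has order $2\chi(x)$ at $x$, where
$\chi(\omega)=1$, $\chi(0)=-1$ and $\chi=0$ outside $H$. Consequently
\begin{equation}\label{cancel}
f(x)f(x+\omega)\sim1,
\end{equation}
where $\sim$ denotes equality up to a nonzero constant factor. For $y\in A$ let
$$
R_y=\{\alpha\in R:\ \alpha(y)\in H\}.
$$
This is a closed root subsystem: if the sum of two of its elements is a root,
then the sum belongs to $R_y$.

\begin{Lemma}\label{limeq}
Let $y\in\cM^*$.

{\rm i)} If $v\in\fh$ is annihilated by $R_y$, then
$$
\sum_{\alpha\in R_+\setminus R_y}\alpha(v)\,\frac{f'(\alpha(y))}{f(\alpha(y))}=0.
$$

{\rm ii)} Let $\alpha\in R_y$. Assume that some $\lambda\in L$ satisfies
$\alpha(\lambda)=1$ and $\beta(\lambda)=0$ for all
$\beta\in R_y\setminus\{\pm\alpha\}$. Then $\alpha(y)=\omega$.
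\end{Lemma}

\begin{proof}
Take an arc as in Proposition~\ref{limit} and lift it so that
$\delta=\Delta_3\to0$ and $\Delta_2=-\Delta_1-\delta$. Then $\delta\neq0$ for
$h\neq 0$, and
$$
S(x)=\frac{\sigma(x+\delta)}{\sigma(x-\delta)}\cdot
\frac{\sigma(x+\Delta_1)}{\sigma(x+\Delta_1+\delta)}\cdot
\frac{\sigma(x-\Delta_1-\delta)}{\sigma(x-\Delta_1)}.
$$
Locally uniformly on $E\setminus H$ we have $S=1+O(\delta)$ and
$$
\delta^{-1}\log S(x)\longrightarrow
2\zeta(x)-\zeta(x+\omega)-\zeta(x-\omega)=-\frac{f'(x)}{f(x)}.
$$
If $\lambda\in L$ is annihilated by $R_y$, then only roots outside $R_y$ occur
in (\ref{bae}). Taking the logarithm and dividing by $\delta$, we get i) for
$v=\lambda$. These $\lambda$ span the annihilator of $R_y$.

In the situation of ii), equation (\ref{bae}) gives $S(\alpha(u))=1+O(\delta)$.
Suppose that $\alpha(y)=0$, so that $x=\alpha(u(h))\to0$. Uniformly near $x=0$
we have $S(x)=\frac{x+\delta}{x-\delta}(1+O(\delta))$. Hence
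$2\delta/(x-\delta)=O(\delta)$. This is impossible, because $x-\delta\to0$.
\end{proof}

\subsection{Critical curves}
Let $Z$ be a translate of an abelian variety with tangent space $V$. By a
\emph{master function} on $Z$ we mean a finite product $\Phi$ of integer powers
of functions $f\circ\beta$, where the $\beta:Z\to E$ are nonconstant
morphisms. A closed irreducible curve $Y\subset Z$ is called \emph{critical} if
it is not contained in the divisor of $\Phi$ and $d\Phi$ vanishes, as a
covector on $Z$, at the general point of $Y$.

In linear coordinates centered at a point $y\in Z$ we can write
$$
\Phi=\Phi_0\prod_i\ell_i^{\,2k_i},
$$
where $\Phi_0$ is holomorphic and nonzero at $y$, the $\ell_i\in V^*$ are
pairwise non-proportional, and $k_i\neq0$. We call the $\ell_i$ the
\emph{directions} at $y$, and the $k_i$ their \emph{weights}. A factor
$(f\circ\beta)^m$ contributes $m\chi(\beta(y))$ to the weight of $d\beta$.

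\begin{Lemma}\label{res}
Let $y$ lie on a critical curve. Let $I$ be a set of directions at $y$ whose
span has zero intersection with the span of the other directions. Then
$\sum_{i\in I}k_i=0$. In particular, the total weight at $y$ is zero, and the
number of directions at $y$ is neither one nor two.
\end{Lemma}

\begin{proof}
Choose an endomorphism $\pi$ of $V$ with $\ell_i\circ\pi=\ell_i$ for $i\in I$
and $\ell_i\circ\pi=0$ for $i\notin I$. The linear vector field $\xi(v)=\pi(v)$
satisfies
$$
\xi\log\Phi=2\sum_{i\in I}k_i+\xi\log\Phi_0.
$$
The left side vanishes at the general point of the curve, and the last term
tends to zero at $y$. This proves the first claim. If there are one or two
directions, then they are linearly independent, and each would have weight
zero.
\end{proof}

\begin{Proposition}\label{open}
Let $R'$ be one of $B_2$, $G_2$, $B_3$, $C_3$, $F_4$. The master function
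$\Phi_{R'}=\prod_{\alpha\in R'_+}f\circ\alpha$ on $\Hom(\Z R',E)$ has no
critical curves.
\end{Proposition}

\begin{proof}
Let $Y$ be a critical curve. The short roots span, so one of them, $\beta$, is
nonconstant on $Y$. Choose $y\in Y$ with $\beta(y)=0$. The directions at $y$
are the positive roots $\alpha\in R'_y$, with the weights $\chi(\alpha(y))$.
Let $R''$ be the irreducible component of $R'_y$ containing $\beta$. By
Lemma~\ref{res}, exactly half of the positive roots of $R''$ vanish at $y$, and
the other half take the value $\omega$.

This excludes the types $A_1$, $A_2$, $B_3$, $C_3$, which have an odd number of
positive roots. In $R'$ the sum of two orthogonal short roots is always a root,
and $R''$ is closed and contains a short root. This excludes $A_3$, $A_4$,
$D_4$, $C_4$. Four types remain.

If $R''=B_2$, with the short roots $\beta$ and $\beta'$, then $4$ or $1$ of its
$4$ positive roots vanish, according as $\beta'(y)=0$ or $\omega$.

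If $R''=B_4$ and $q$ of its positive short roots take the value $\omega$, then
$q+2q(4-q)$ positive roots take this value. This number is one of $0,7,10,9,4$,
and never $8$.

If $R''=G_2$, then $6$ or $2$ of its $6$ positive roots vanish. If $R''=F_4$,
then $24$, $16$ or $10$ of its $24$ positive roots vanish (see the Appendix).

In every case we have a contradiction.
\end{proof}

\section{Exceptional root systems}

Let $R$ be $G_2$ or $F_4$. We assume that $\cM^*$ contains a closed irreducible
curve $Y$, and derive a contradiction. The facts about the root systems used
here are collected in the Appendix.

\subsection{The stratum of a curve}
Let $R_Y=\{\alpha\in R:\alpha(Y)\subset H\}$. Then $R_y=R_Y$ for general
$y\in Y$. Let $V\subset\fh$ be the annihilator of $R_Y$, and let $P$ be the set
of all roots vanishing on $V$. Thus $P$ is a parabolic subsystem, and $R_Y$ is
a closed subsystem of full rank in $P$. The roots of $R_Y$ are constant on $Y$,
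so $Y$ lies in a translate $Z$ of the abelian subvariety with tangent space
$V$. By Lemma~\ref{limeq}~i), the curve $Y$ is critical for the master function
\begin{equation}\label{Phi}
\Phi=\prod_{\alpha\in R_+\setminus P}f(\alpha)\Big|_Z,
\end{equation}
where $f(\alpha)$ stands for $f\circ\alpha$. We are free to apply an element of
the Weyl group, and to pass to finite unramified covers or quotients of $Z$.

If $Z=A$, then Proposition~\ref{open} gives a contradiction. It remains to
consider $\dim Z=1$ for $G_2$, and $\dim Z=1,2,3$ for $F_4$.

\subsection{Strata of dimension one}
Here $Y=Z$, so $\Phi$ is constant. We may assume that $V$ is spanned by a
fundamental coweight $\lambda$, and parametrize $Z$ as $u_0+t\lambda$ with
$t\in E$. Since $f$ is even,
$$
\Phi=\Phi_1\Phi_2\Phi_3\Phi_4,\qquad
\Phi_k(t)=\prod_{\alpha(\lambda)=k}f(\alpha(u_0)+kt).
$$
By (\ref{cancel}) we have $\Phi(t)\Phi(t+\omega)\sim(\Phi_2\Phi_4)^2$, so
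$\Phi_2\Phi_4$ is constant. Shifting $t$ by a point $\omega'$ with
$2\omega'=\omega$, we see that $\Phi_4/\Phi_2$ is constant as well. Hence
$\Phi_2$ is constant. Comparing its zeros and poles, we find that the multiset
\begin{equation}\label{multi}
\{\alpha(u_0):\ \alpha(\lambda)=2\}
\end{equation}
is invariant under the translation by $\omega$. In particular it has an even
number of elements.

By (\ref{levels}) the only possibility is $R=F_4$ with $P$ the product of a
short $A_2$ and a long $A_1$. Then $R_Y=P$. In the coordinates (\ref{zw}), the
roots with $\alpha(\lambda)=2$ are $-(z_3+w_i+w_k)$ for $i\le k$. Put
$d_i=(w_i-w_1)(u_0)\in H$. Up to a common shift, (\ref{multi}) consists of the
six points $d_i+d_k$. The three points with $i=k$ are zero. The other three lie
in $H$ and have zero sum, so at least one of them is zero too. Thus at least
four of the six points coincide, and (\ref{multi}) is not invariant. This is a
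contradiction.

\subsection{Strata of dimension three}\label{dim3}
From now on $R=F_4$, and $L$ coincides with the coweight lattice. Let
$R_Y=P=\{\pm\alpha\}$. The root $\alpha$ is simple for a suitable choice of
positive roots. Lemma~\ref{limeq}~ii), applied to the corresponding fundamental
coweight, shows that $\alpha=\omega$ on $Z$.

If $\langle\beta,\alpha^\vee\rangle=\pm1$, then $s_\alpha\beta=\beta\mp\alpha$,
and $f(\beta)f(s_\alpha\beta)\sim1$ on $Z$. So all such roots cancel in pairs
in (\ref{Phi}).

If $\alpha$ is long, the remaining roots are those orthogonal to $\alpha$, and
$\Phi\sim\Phi_{C_3}$.

If $\alpha$ is short, we take $\alpha=e_4$ in the coordinates (\ref{ee}). Then
$$
f(e_i)f(e_i+e_4)f(e_i-e_4)\sim f(e_i+\omega)\qquad (i=1,2,3),
$$
and therefore $\Phi\sim\Phi_{B_3}(e_1+\omega,e_2+\omega,e_3+\omega)$.

Both cases contradict Proposition~\ref{open}.

\subsection{Strata of dimension two}
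There are four types of $P$. In the first three we necessarily have $R_Y=P$.

\medskip\noindent
{\bf Case 1: $P=A_1\times A_1$.}
Let $\alpha$ be its long root and $\beta$ its short root. They belong to one
system of simple roots, so Lemma~\ref{limeq}~ii) gives $\alpha=\beta=\omega$ on
$Z$. As in Section~\ref{dim3}, only the roots orthogonal to $\alpha$ survive in
$\Phi$. We write them as $\pm2x_i$, $\pm x_i\pm x_j$ with $i,j\le3$, so that
$\beta=x_1-x_2$. On $Z$ we have
$$
f(x_1\pm x_3)f(x_2\pm x_3)\sim1,\qquad
f(2x_1)f(2x_2)f(x_1+x_2)\sim f(2x_1).
$$
Hence $\Phi\sim f(2x_1)f(2x_3)$. One of the roots $2x_1$, $2x_3$ is nonconstant
on $Y$. At its zero there are one or two directions, which contradicts
Lemma~\ref{res}.

\medskip\noindent
{\bf Case 2: $P$ is a short $A_2$.}
We use the coordinates (\ref{zw}) on the finite cover
$\{(z,w)\in E^3\times E^3:\sum z_j=\sum w_i=0\}$ of $A$, and take
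$P=\{w_i-w_j\}$. On $Z$ the $w_i$ are constant, and their differences lie in
$H$. Since their sum is zero, they all lie in $t+H$ for some $t$ with $3t=0$.
Subtracting $t$ from all $z_j$ and $w_i$ does not change the roots. So we may
assume that $w=(0,0,0)$ or $w=(0,\omega,\omega)$. Then
$$
\Phi\sim\prod_{i<j}f(z_i-z_j)\prod_jf(z_j)^m,
$$
with $m=6$ or $m=2$ respectively.

Some $z_j$, say $z_1$, is nonconstant on $Y$. Consider a point of $Y$ with
$z_1=0$, so that $z_3=-z_2$. If $z_2\notin H$, the only directions are $z_1$
and possibly $z_2-z_3$. If $z_2=0$, the total weight is $-3m-3$. If
$z_2=\omega$, the total weight is $m+1$. Each possibility contradicts
Lemma~\ref{res}.

\medskip\noindent
{\bf Case 3: $P$ is a long $A_2$.}
We take $P=\{z_i-z_j\}$. As in Case 2 we may assume that $z=(0,0,0)$ or
$z=(0,\omega,\omega)$. Then
$$
\Phi\sim\prod_{i<j}f(w_i-w_j)\prod_i\big(f(w_i)f(2w_i)\big)^m,
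$$
with $m=3$ or $m=-1$ respectively. We may assume that $w_1$ is nonconstant on
$Y$. Consider a point of $Y$ with $2w_1=\omega$. The direction $w_1$ has weight
$m$ there, and $2w_2+2w_3=\omega$.

If $2w_2\notin H$, then none of $w_2$, $w_3$, $2w_2$, $2w_3$, $w_1-w_2$,
$w_1-w_3$ lies in $H$. So there are one or two directions.

Otherwise we may assume that $2w_2=\omega$ and $2w_3=0$. Then $w_2$, $w_1-w_3$
and $w_2-w_3$ are not in $H$, while $w_1-w_2=\omega+w_3$. The total weight is
$$
m+m-m+m\chi(w_3)-\chi(w_3)=m+(m-1)\chi(w_3),
$$
which is odd. Both possibilities contradict Lemma~\ref{res}.

\medskip\noindent
{\bf Case 4: $P=B_2$.}
In the coordinates (\ref{ee}) we take
$P=\{\pm e_3,\pm e_4,\pm e_3\pm e_4\}$. Let $s,t$ be the constant values of
$e_3,e_4$ on $Z$. Every closed subsystem of rank two in $B_2$ contains the long
roots, so $s\pm t\in H$. Put
$$
a=\tfrac12(e_1+e_2+e_3+e_4),\qquad b=\tfrac12(e_1-e_2+e_3+e_4).
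$$
Listing the twenty positive roots outside $P$, we obtain
$\Phi=\varphi_1(e_1)\varphi_1(e_2)\varphi_2(a)\varphi_2(b)$, where
\begin{align*}
\varphi_1(x)&=f(x)f(x+s)f(x-s)f(x+t)f(x-t),\\
\varphi_2(x)&=f(x)f(x-s)f(x-t)f(x-s-t)f(2x-s-t).
\end{align*}
If $s+t=s-t=\omega$, then (\ref{cancel}) gives $\varphi_1\sim f$ and
$\varphi_2(x)\sim f(2x-s-t)$. Thus
$$
\Phi\sim f(e_1)f(e_2)f(e_1+e_2)f(e_1-e_2)=\Phi_{B_2},
$$
which contradicts Proposition~\ref{open}.

Otherwise, applying the reflection in $e_4$ if necessary, we may assume that
$s+t=0$. Then $2s\in H$, $e_1=a+b$, $e_2=a-b$, and
$$
\varphi_1(x)=f(x)\big(f(x+s)f(x-s)\big)^2,\qquad
\varphi_2(x)=f(x)^2f(x+s)f(x-s)f(2x).
$$
The product $f(x+s)f(x-s)$ is constant if $2s=\omega$, and equals $f(x+s)^2$ if
$2s=0$. So the divisors of $\varphi_1(x)$ and $\varphi_2(x)/f(2x)$ are
supported on the $2$-torsion subgroup $E[2]$. Also $\varphi_1$ is even, and
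$\varphi_1(x)\varphi_1(x+\omega)\sim1$.

The function $\Phi$ is symmetric in $a$ and $b$, so we may assume that $a$ is
nonconstant on $Y$. Consider a point of $Y$ with $2a=e_1+e_2=\omega$. The
direction $a$ has weight $1$ there. If $e_1\notin E[2]$, then
$e_2\notin E[2]$, and there are one or two directions. If $e_1\in E[2]$, then
$e_2=e_1+\omega$, so the contributions of $\varphi_1(e_1)$ and
$\varphi_1(e_2)$ to the total weight cancel. In this case $2b=e_1-e_2=\omega$,
and the total weight is $2$. Both possibilities contradict Lemma~\ref{res}.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main} for $F_4$ and $G_2$]
We have shown that the limit set at $(\omega,\omega,0)$ contains no curve.
Since it is projective, it is finite. It remains to apply
Proposition~\ref{limit}.
\end{proof}

\appendix

\section{The root systems $F_4$ and $G_2$}

The following facts are standard, see \cite{Bou}, \cite{Hel}. The roots of
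$F_4$ are
\begin{equation}\label{ee}
\pm e_i,\qquad \pm e_i\pm e_j\ \ (i<j),\qquad
\tfrac12(\pm e_1\pm e_2\pm e_3\pm e_4).
\end{equation}
The coroot and coweight lattices coincide. If $\alpha$ is a long root, then the
roots orthogonal to it form a subsystem $C_3$, and all other roots
$\beta\ne\pm\alpha$ satisfy $\langle\beta,\alpha^\vee\rangle=\pm1$.

With respect to the subsystem $A_2\times A_2$ the same roots are
\begin{equation}\label{zw}
z_i-z_j,\quad w_i-w_j\ \ (i\ne j),\qquad \pm(z_j+w_i+w_k)\ \ (i\le k),
\end{equation}
where the indices run over $1,2,3$ and $\sum z_j=\sum w_i=0$. The roots
$z_i-z_j$ are long, and the roots $w_i-w_j$ are short.

A parabolic subsystem of rank two is the product of a long and a short $A_1$,
or is conjugate to one of $\{w_i-w_j\}$, $\{z_i-z_j\}$,
$\{\pm e_3,\pm e_4,\pm e_3\pm e_4\}$.

For a fundamental coweight $\lambda$ let $P$ be the set of roots vanishing on
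it, and let $n_k$ be the number of roots with $\alpha(\lambda)=k$. With a tilde
marking subsystems of short roots, these numbers are
\begin{equation}\label{levels}
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}
\hline
R&P&(n_1,n_2,n_3,n_4)\\ \hline
G_2&A_1&(2,1,2,0)\\
G_2&\tilde A_1&(4,1,0,0)\\ \hline
F_4&C_3&(14,1,0,0)\\
F_4&\tilde A_2\times A_1&(12,6,2,0)\\
F_4&A_2\times\tilde A_1&(6,9,2,3)\\
F_4&B_3&(8,7,0,0)\\ \hline
\end{array}
\end{equation}
In the coordinates (\ref{zw}) one can take $\lambda$ with $z=(1,1,-2)$, $w=0$
for $\tilde A_2\times A_1$, and with $z=0$, $w=(1,1,-2)$ for
$A_2\times\tilde A_1$.

A nonzero homomorphism $\Z R\to\Z/2$ defines an inner involution of the Lie
algebra. The roots in its kernel form a subsystem $A_1\times\tilde A_1$ for
$G_2$, and a subsystem $B_4$ or $C_3\times A_1$ for $F_4$. These have $2$, $16$
and $10$ positive roots respectively.

\end{document}
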